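# The order of magnitude of low moments of Hecke eigenvalue sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamdan, Leung and Wong proved an upper bound for the low moments of $\sum_{n\le x}\lambda_f(n)$ over eigenforms of prime level $N$, and predicted a matching lower bound for $x\le\sqrt N$. We prove the matching lower bound, uniformly in the exponent, both for $x\le N^{1/2-\varepsilon}$ and for $N^{1/2+\varepsilon}\le x\le N$. We also remove the logarithmic loss from their range in weight $2$, and prove matching lower bounds for the values $f(i/r)$ and in the weight aspect. The main tool is a version of Rankin's trick in $L^4$.

## 1. Introduction

Let $k\ge2$ be even and let $N$ be prime. Let $\mathcal H_k(N)$ be the orthogonal basis of $S_k(\Gamma_0(N))$ consisting of the normalized newforms and the forms $g\pm g|_kW_N$, where $g$ runs over the normalized eigenforms of level one. Write
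$$f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz),\qquad S_f(x)=\sum_{n\le x}\lambda_f(n).$$
Let $\mathbb E^h$ and $\mathbb P^h$ refer to the probability weights proportional to $\|f\|_{\rm Pet}^{-2}$. For $x<N$, every orthogonal basis of normalized Hecke eigenforms gives the same distribution of $S_f(x)$, because the total weight of each old class does not depend on the basis. Put
$$\Delta_q(z)=1+(1-q)\sqrt{\log\log(10z)}.$$

### Previous results

Harper [H1] determined the order of the low moments of Steinhaus random multiplicative functions. In [H2] he transferred the upper bound to Dirichlet characters.

Hamdan, Leung and Wong [HLW] proved the upper bound for the Sato–Tate random model. They deduced that
$$\mathbb E^h|S_f(x)|^{2q}\ll_k\Big(\frac{x}{\Delta_q(\min(x,N_k/x))}\Big)^q\qquad(0\le q\le1,\ 1\le x\le N_k),$$
where $N_2=N/\log N$ and $N_k=N$ for $k\ge4$. They also bounded the moments of $f(i/r)$ from above. They predicted matching lower bounds for $S_f(x)$ when $x\le\sqrt N$, and for $f(i/r)$.

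As reported in [HLW], Xu and Zheng proved the lower bound for the *random model* and an analogous upper bound in the weight aspect. I also recall a preprint of Harper [H3] proving sharp lower bounds for characters modulo a prime $r$ when $x\le r^{0.499}$, and announcing an extension to longer character sums. I could not consult these two works, and no result from them is used. I know of no previous sharp lower bound for a family of Hecke eigenforms.

### New results

For $1\le x\le N$, put
$$X=\min(x,N/x),\qquad \kappa=\frac{1+\log(\sqrt N/X)}{\log N}.$$

**Theorem 1.** *Let $N$ be a prime, sufficiently large in terms of $k$. Uniformly for $1\le x\le N$ and $0\le q\le1$,*
$$\kappa^4\Big(\frac{x}{\Delta_q(X)}\Big)^q\ \ll_k\ \mathbb E^h|S_f(x)|^{2q}\ \ll_k\ \Big(\frac{x}{\Delta_q(X)}\Big)^q .$$
*In particular, if $x\le N^{1/2-\varepsilon}$ or $N^{1/2+\varepsilon}\le x\le N$, then*
$$\boxed{\ \mathbb E^h|S_f(x)|^{2q}\asymp_{k,\varepsilon}\Big(\frac{x}{1+(1-q)\sqrt{\log\log(10X)}}\Big)^q.\ }$$
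*In these ranges, $|S_f(x)|\asymp_{k,\varepsilon}\sqrt x\,(\log\log 10X)^{-1/4}$ with $\mathbb P^h$-probability $\gg_{k,\varepsilon}1$.*

The lower bound is new for every $k$, and the upper bound improves [HLW] for $k=2$. Together they show that, for $1\le x\le N$, we have $\mathbb E^h|S_f(x)|=o(\sqrt x)$ **if and only if** $x\to\infty$ and $N/x\to\infty$.

**Theorem 2.** *Theorem 1 remains true with $S_f(x)$ replaced by $x^{-(k-1)/2}f(i/x)$.*

Here the upper bound is due to [HLW], and the lower bound is new.

**Theorem 3.** *Let $\mathbb E^h$ be the harmonic average over the normalized eigenforms of level one and even weight $k\ge k_0(\varepsilon)$. Uniformly for $1\le x\le k^{1/2-\varepsilon}$ and $0\le q\le1$,*
$$\mathbb E^h|S_f(x)|^{2q}\asymp_\varepsilon(x/\Delta_q(x))^q.$$

**Corollary 4** (unweighted averages). *For fixed $0<q<1$, large prime $N$, and $1\le x\le N$ with $X\le N^{1/2-\varepsilon}$,*
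$$\frac1{|\mathcal H_2(N)|}\sum_{f\in\mathcal H_2(N)}|S_f(x)|^{2q}\asymp_{q,\varepsilon}\Big(\frac{x}{\sqrt{\log\log 10X}}\Big)^q.$$

**What is not proved.** When $x=N^{1/2+o(1)}$, the two bounds in Theorems 1 and 2 differ by the factor $\kappa^4$. I do not settle the predictions of [HLW] in that window.

### Method

For the lower bound we correlate $S_f(x)$ with a test polynomial whose second and fourth moments are controlled. This use of Hölder's inequality is classical and is, as I recall, also the strategy of [H3]. The difficulty is to make the polynomial short while losing only a constant factor.

We do this by applying the Phragmén–Lindelöf principle to a holomorphic family of noise operators (§3). The idea is inspired by work on tail spaces of the discrete cube by Mendel–Naor [MN] and Eskenazis–Ivanisvili [EI]. The same tool gives a short proof of the upper bound that needs only a large sieve inequality.

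## 2. Notation and quoted results

Let the $\theta_p$ be independent with law $\mu=\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. Put
$$\chi_j(\theta)=\frac{\sin(j+1)\theta}{\sin\theta},\qquad \mathbb X(n)=\prod_p\chi_{v_p(n)}(\theta_p).$$
The $\mathbb X(n)$ form a real orthonormal basis, and $|\mathbb X(n)|\le\tau(n)$, the divisor function. They satisfy the Hecke relations $\mathbb X(m)\mathbb X(n)=\sum_{d\mid(m,n)}\mathbb X(mn/d^2)$.

A *polynomial of length $M$* is a sum $A=\sum_{n\le M}a_n\mathbb X(n)$, and we write $A(f)=\sum a_n\lambda_f(n)$. Lengths multiply under products. If $A$ and $B$ involve only integers coprime to $N$, then $(AB)(f)=A(f)B(f)$. We write $\|\cdot\|_r$ for $L^r$ norms in the random model, and $\|\cdot\|_{r,h}$ for those with respect to $\mathbb E^h$.

Besides textbook facts, we use the following results.

**(A) Harper** [H1, Theorem 1 and §4; the second bound is restated in H2]. Let $\mathbb Y$ be a Steinhaus random multiplicative function. Uniformly for $2/3\le q\le1$ and large $x,y$,
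$$\mathbb E\Big|\sum_{n\le x}\mathbb Y(n)\Big|^{2q}\gg\Big(\frac x{\Delta_q(x)}\Big)^q,\qquad 
\mathbb E\Big(\int_{-1/2}^{1/2}\prod_{p\le y}\Big|1-\frac{\mathbb Y(p)}{p^{1/2+it}}\Big|^{-2}dt\Big)^q\ll\Big(\frac{\log y}{\Delta_q(y)}\Big)^q .$$

**(B) Kahane's inequality** [K]. Let $g,g'$ be continuous centred Gaussian processes on a compact interval. Suppose their covariances satisfy $K\le K'+b$ for a constant $b\ge0$. Then, for $0<q\le1$,
$$\mathbb E\Big(\int e^{g'(t)-K'(t,t)/2}dt\Big)^q\le e^{b/8}\,\mathbb E\Big(\int e^{g(t)-K(t,t)/2}dt\Big)^q .$$
The usual statement has $b=0$. The general case follows by adding to $g'$ an independent Gaussian of variance $b$.

**(C) Orthogonality** ([DFI, Theorem 1]; see also [HLW, Lemma 2.5]). We have $\sum_f\|f\|_{\rm Pet}^{-2}\asymp_k1$. For polynomials $A,B$ of length $N^{2/3}$, with coefficients $a_n,b_n$,
$$\mathbb E^hA(f)B(f)=\sum_n a_nb_n+O_k(N^{-1/4}\|A\|_2\|B\|_2).$$

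**(D) Voronoi summation.** Each $f\in\mathcal H_k(N)$ is a Fricke eigenform. Its functional equation gives a sign $\epsilon_f$ such that, for $\psi\in C_c^\infty(0,\infty)$,
$$\sum_n\lambda_f(n)\psi\Big(\frac nx\Big)=\frac{\epsilon_fx}{\sqrt N}\sum_n\lambda_f(n)\check\psi\Big(\frac{nx}N\Big),\qquad \check\psi(u)=2\pi\int_0^\infty\psi(v)J_{k-1}(4\pi\sqrt{uv})\,dv .$$

We also need the large sieve without a logarithm. The standard argument, used for dyadic sums in [HLW], gives this in every weight.

**Lemma 5.** *If $A$ has length $M\ge1$, then $\mathbb E^h|A(f)|^2\ll_k(1+M/N)\|A\|_2^2$.*

*Proof.* For any $\phi\in S_k(\Gamma_0(N))$, Parseval's identity gives
$$\int_{1/M}^\infty\!\int_0^1|\phi(u+iv)|^2v^{k-2}\,du\,dv=\sum_n|\lambda_\phi(n)|^2\int_{n/M}^\infty e^{-4\pi v}v^{k-2}dv\gg_k\sum_{n\le M}|\lambda_\phi(n)|^2 .$$
Each $\Gamma_0(N)$-orbit meets the region of integration in $O(1+M/N)$ points [I, Lemma 2.10]. Hence the functional $\phi\mapsto\sum a_n\lambda_\phi(n)$ has squared norm $\ll_k(1+M/N)\|A\|_2^2$. That squared norm equals $\sum_f|A(f)|^2/\|f\|_{\rm Pet}^2$. ∎

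## 3. Rankin's trick in $L^4$

Let $H$ be a separable complex Hilbert space. For $|z|<1$, define $T_z$ by $T_z\chi_j=z^j\chi_j$.

**Lemma 6.** *There is an absolute constant $\alpha\in(0,1/2]$ with the following property. Put $\varphi(z)=1-(1-z)^\alpha$. For every $|z|<1$ we have $|\varphi(z)|\le|z|$, and $T_{\varphi(z)}$ is a contraction on both $L^2(\mu;H)$ and $L^4(\mu;H)$.*

*Proof.* Every $T_z$ is a contraction on $L^2$. For $0\le r<1$, the kernel of $T_r$ is
$$\sum_jr^j\chi_j(\theta)\chi_j(\theta')=\frac{1-r^2}{|1-re^{i(\theta+\theta')}|^2\,|1-re^{i(\theta-\theta')}|^2}>0 .$$
Since $T_r1=1$, the operator $T_r$ is a contraction on $L^\infty$.

Following Stein [S, Chapter III], fix $\rho>0$ and $|\beta|<\pi/2$, and consider the analytic family $T_{\exp(-\rho e^{i\beta\zeta})}$ for $0\le\Re\zeta\le1$. It is $L^2$-contractive throughout the strip and $L^\infty$-contractive on $\Re\zeta=0$. By Stein interpolation it is $L^4$-contractive at $\zeta=1/2$. Thus $T_z$ is a contraction on complex $L^4$ for all $z$ in
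$$\mathcal O=\{0\}\cup\{e^{-\xi}:\xi\ne0,\ |\arg\xi|<\pi/4\}.$$
The $H$-valued statement follows by applying this to $\sum_i\gamma_iG_i$ and averaging. Here the $G_i$ are the coordinates of an $H$-valued function, and the $\gamma_i$ are independent standard complex Gaussians.

The set $\mathcal O$ is open, since it contains the disc $|z|<e^{-\pi}$. It contains $[0,1)$. For some $\rho_0>0$ it also contains every $1-\rho e^{i\phi}$ with $0<\rho<\rho_0$ and $|\phi|\le\pi/8$.

Every value of $\varphi$ has the form $1-\rho e^{i\phi}$ with $0<\rho<2^\alpha$ and $|\phi|<\pi\alpha/2$. Those with $\rho\ge\rho_0$ lie within $O(\alpha)$ of the compact segment $[0,1-\rho_0]$. So $\varphi$ maps the unit disc into $\mathcal O$ when $\alpha$ is small. Finally, $|\varphi(z)|\le|z|$ by the Schwarz lemma. ∎

Fix this $\alpha$. Let $\Omega_y$ be the probability space of $(\theta_p)_{p\le y}$. Every $G\in L^4(\Omega_y;H)$ has an expansion $\sum G_n\mathbb X(n)$ over $y$-smooth $n$, with $G_n\in H$. For $\Re s>0$, define
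$$R_sG=\sum_nr_s(n)G_n\mathbb X(n),$$
where $r_s$ is completely multiplicative and $r_s(p)=\varphi(p^{-s})$.

The operator $R_s$ applies $T_{\varphi(p^{-s})}$ in each variable $\theta_p$. By Lemma 6 and Fubini's theorem, it is a contraction on $L^2$ and on $L^4$. For real $s$ it preserves positivity and constants. We also have $|r_s(n)|\le n^{-\Re s}$, and
$$\sum_{p\le y}\frac{|1-r_s(p)|}{p}\le\sum_{p\le y}\frac{(|s|\log p)^\alpha}{p}\ll(|s|\log y)^\alpha.\tag{1}$$

**Lemma 7.** *Let $\|\cdot\|_*$ be any norm on $L^4(\Omega_y;H)$ equivalent to the usual one. Suppose that $B\ge0$ and*
$$\|R_sG\|_*\le\exp\big(B(|s|\log y)^\alpha\big)\qquad(\Re s>0).$$
*Then for all $D\ge1$ and $\sigma>0$ there is a polynomial $P=\sum_{d\le D}P_d\mathbb X(d)$, supported on $y$-smooth $d$ and with $P_d\in H$, such that*
$$\|R_\sigma G-P\|_*\le2D^{-\sigma}\exp\big(2B(\sigma\log y)^\alpha\big).$$

The constants in the equivalence of norms do not appear in the conclusion.

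*Proof.* These polynomials form a closed subspace. Let $\pi$ be the quotient map, and give the quotient the norm induced by $\|\cdot\|_*$. Put
$$\Phi(s)=D^s\exp\big(-2B(s\log y)^\alpha\big)\,\pi(R_sG).$$
The sum of $\tau(n)n^{-a}$ over $y$-smooth $n$ converges for every $a>0$, so $\Phi$ is holomorphic for $\Re s>0$. Since $\Re(s^\alpha)\ge|s|^\alpha/2$, the hypothesis gives
$$\|\Phi(s)\|\le D^{\Re s}.$$
The map $\pi$ kills all terms with $n\le D$. Hence, for $\Re s\ge1$ and some $C$ independent of $s$,
$$\|\Phi(s)\|\le C\sum_{\substack{n>D\\ n\ y\text{-smooth}}}\tau(n)(D/n)^{\Re s}\le CD\sum_{n\ y\text{-smooth}}\frac{\tau(n)}n<\infty .$$
Thus $\Phi$ is bounded on the whole half-plane. For $0<\sigma'<\sigma$, the Phragmén–Lindelöf principle on $\Re s\ge\sigma'$ gives $\|\Phi(\sigma)\|\le D^{\sigma'}$. Letting $\sigma'\to0$ gives $\|\Phi(\sigma)\|\le1$, which implies the claim. ∎

## 4. The random Euler product

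For large $y$, put
$$F_p(t)=\sum_{j\ge0}\frac{\mathbb X(p^j)}{p^{j(1/2+it)}}=\prod_{\pm}\Big(1-\frac{e^{\pm i\theta_p}}{p^{1/2+it}}\Big)^{-1},\qquad F=\prod_{p\le y}F_p,\qquad M_j=\frac1{\log y}\int_j^{j+1}|F(t)|^2dt,$$
and
$$V=\frac1x\,\mathbb E\Big[\,\Big|\sum_{n\le x}\mathbb X(n)\Big|^2\ \Big|\ (\theta_p)_{p\le y}\Big].$$
A superscript $\mathbb Y$ denotes the corresponding Steinhaus object.

**Lemma 8.** *Uniformly for $2/3\le q\le1$, large $y$, and $\log x\ge(\log y)^2$,*
$$\mathbb E M_1^q\asymp\Delta_q(y)^{-q},\qquad \mathbb EV^q\ll\Delta_q(y)^{-q},\qquad \|V\|_2\ll(\log y)^{64}.$$

The upper bounds for the $q$-th moments are essentially in [HLW]. We deduce both directions from (A), using a Gaussian comparison in the spirit of [SW] and [GW].

*Proof. Step 1: the conditional variance, as in [H1] and [GW].* Let $s_y(z)$ be the sum of $\mathbb X(n)$ over $y$-smooth $n\le z$. Then
$$V=\frac1x\sum_m|s_y(x/m)|^2,$$
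where $m\le x$ runs over integers with no prime factor $\le y$.

For $j\le x^{1/4}$, the $m$ with $\lfloor x/m\rfloor=j$ lie in an interval of length $x/(j(j+1))\ge y$. By the upper bound sieve, there are $\ll x/(j(j+1)\log y)$ of them. By Plancherel's theorem, these $m$ contribute in total
$$\ll\frac1{\log y}\int_1^\infty|s_y(z)|^2\frac{dz}{z^2}=\frac1{2\pi\log y}\int_{\mathbb R}\frac{|F(t)|^2}{1/4+t^2}\,dt .$$
The classical Rankin bound gives $\mathbb E|s_y(z)|^2=\Psi(z,y)\ll z^{1-1/\log y}\log y$. So the expected contribution of the other $m$ is
$$\ll(\log x)(\log y)\,x^{-1/(4\log y)}\ll1/\log y.$$
It follows that
$$\mathbb EV^q\ll\sum_{j\in\mathbb Z}\frac{\mathbb EM_j^q}{(1+j^2)^{2/3}}+(\log y)^{-q}.\tag{2}$$

The same proof applies to $\mathbb Y$, for which all the $M_j^{\mathbb Y}$ have the same law. Take $\log x=(\log y)^2$. The first part of (A) and Jensen's inequality give $\mathbb E(V^{\mathbb Y})^q\gg\Delta_q(y)^{-q}$. With (2) and the second part of (A), this yields
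$$\mathbb E(M^{\mathbb Y}_j)^q\asymp\Delta_q(y)^{-q}.\tag{3}$$

*Step 2: Gaussian replacement.* In either model, $E_p(t)=(1-1/p)|F_p(t)|^2$ has mean one and equals $1+\xi_p(t)+O(1/p)$. In the two models respectively,
$$\xi_p(t)=2p^{-1/2}\mathbb X(p)\cos(t\log p),\qquad \xi_p(t)=2p^{-1/2}\Re\big(\mathbb Y(p)p^{-it}\big).$$
Let $C_p$ be the covariance of $\xi_p$. Take independent centred Gaussian processes $g_p$ with covariances $C_p$, and set $E'_p(t)=e^{g_p(t)-C_p(t,t)/2}$.

Let $\nu$ be any probability measure on $[j,j+1]$, and let $Z$ be either $\int E_p\,d\nu-1$ or $\int E_p'\,d\nu-1$. In both cases
$$\mathbb EZ=0,\qquad \mathbb EZ^2=\iint C_p\,d\nu\,d\nu+O(p^{-3/2}),\qquad\mathbb E|Z|^3\ll p^{-3/2}.$$
For $Z\ge-1$ we have $(1+Z)^q=1+qZ-\frac12q(1-q)Z^2+O(|Z|^3)$. Hence $\mathbb E(\int E_p\,d\nu)^q$ and $\mathbb E(\int E'_p\,d\nu)^q$ differ by $O(p^{-3/2})$. Both are $\gg1$ by concavity, so their ratio is $\exp(O(p^{-3/2}))$.

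Now replace $E_p$ by $E_p'$ one prime at a time. At each step, condition on the other factors and let $\nu$ have density proportional to their product. Since $\sum p^{-3/2}<\infty$, Mertens' theorem gives, in either model,
$$\mathbb EM_j^q\asymp\mathbb E\Big(\int_j^{j+1}\prod_{p\le y}E'_p(t)\,dt\Big)^q .$$

*Step 3: comparison of the models.* The total covariance $\sum_pC_p(t,t')$ for $\mathbb X$, minus that for $\mathbb Y$, is
$$2\sum_{p\le y}\frac{\cos((t+t')\log p)}p .$$
By the prime number theorem (see [HLW, Lemma 4.1]), this is $\ge-O(\log\log(|j|+3))$ on $[j,j+1]^2$, and it is $O(1)$ on $[1,2]^2$. Thus (B) and (3) give
$$\mathbb EM_j^q\ll(\log(|j|+3))^{O(1)}\Delta_q(y)^{-q},\qquad \mathbb EM_1^q\asymp\Delta_q(y)^{-q}.$$
Together with (2), this proves the first two claims.

*Step 4: the bound for $\|V\|_2$.* Let $Y,Z$ be real random variables with $\mathbb EY^3Z=0$. Expanding the fourth power and using Hölder's inequality gives $\|Y+Z\|_4^2\le\|Y\|_4^2+4\|Z\|_4^2$.

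Write a real polynomial as $A=\sum_jA_j\mathbb X(p^j)$, with each $A_j$ independent of $\theta_p$. Then
$$\|A\|_4^2\le\|A_0\|_4^2+4\Big(\sum_{j\ge1}(j+1)\|A_j\|_4\Big)^2\le\sum_{j\ge0}(j+1)^6\|A_j\|_4^2 .$$
By induction on the primes, $\|A\|_4^2\le\sum\tau(n)^6a_n^2$. Therefore
$$\|V\|_2\le\frac1x\sum_m\|s_y(x/m)\|_4^2\le\sum_{n\ y\text{-smooth}}\frac{\tau(n)^6}n\ll(\log y)^{64}.\qquad∎$$

## 5. The upper bound

**Proposition 9.** *Let $\mathbf E$ be an average over a finite family of real sequences $\lambda_f$. Suppose that $\lambda_f(1)=1$, that the Hecke relations hold whenever $mn\le Q$, and that $\mathbf E|A(f)|^2\le C_0\|A\|_2^2$ for all polynomials of length $Q$. For $1\le x\le Q$, put $X=\min(x,Q/x)$. Then, uniformly for $0\le q\le1$,*
$$\mathbf E|S_f(x)|^{2q}\ll_{C_0}(x/\Delta_q(X))^q.$$

*Proof.* By Hölder's inequality and the hypothesis, we may assume that $2/3\le q<1$ and that $X$ is large. Put
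$$\ell=\log y=(\log X)^{\alpha/400},\qquad\sigma=(\log X)^{-1/2},\qquad S=x^{-1/2}\sum_{n\le x}\mathbb X(n).$$
Then $\sigma^\alpha=\ell^{-200}$ and $\Delta_q(y)\asymp\Delta_q(X)$, and Lemma 8 applies. For $1/\ell\le\Lambda\le\ell$, define $W=\Lambda/(\Lambda+V)$. We first approximate $W$ by a polynomial of length $X$.

The function $\chi_j$ is an eigenfunction of $-\sin^{-2}\theta\,\partial_\theta(\sin^2\theta\,\partial_\theta)$ with eigenvalue $j(j+2)$. So, for smooth functions $G$ of the $\cos\theta_p$, and with $\partial_p=\partial/\partial\theta_p$,
$$\mathbb E|\partial_pG|^2=\sum_nv_p(n)(v_p(n)+2)|G_n|^2.$$
In particular $\mathbb E|\partial_pS|^2\ll1/p$. For $p\le y$, the conditional Cauchy–Schwarz inequality gives
$$|\partial_pW|^2\le\frac{4\Lambda^2V}{(\Lambda+V)^4}\,\mathbb E\big[|\partial_pS|^2\mid(\theta_{p'})_{p'\le y}\big].$$
The prefactor is at most $1/\Lambda\le\ell$. Hence $\sum_nv_p(n)|W_n|^2\ll\ell/p$.

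Both $W$ and $R_\sigma W$ take values in $[0,1]$, and $(1-r_\sigma(n))^2\le\sum_pv_p(n)(1-r_\sigma(p))$. Using (1), we get
$$\|W-R_\sigma W\|_4^4\le\|W-R_\sigma W\|_2^2\ll\ell(\sigma\ell)^\alpha\le\ell^{-198}.$$
Apply Lemma 7 with the $L^4$ norm, $B=0$ and $D=X$. It gives a polynomial $P$ on $\Omega_y$, of length $X$, with $\|W-P\|_4\ll\ell^{-49}$.

For each $f$, either $|P(f)|\ge1/2$ or $|1-P(f)|\ge1/2$. Therefore
$$\min(S(f)^2,\Lambda)\le4|S(f)P(f)|^2+4\Lambda|1-P(f)|^2 .$$
The polynomial $SP$ has length $xX\le Q$. The hypothesis and the bound $\|V\|_2\ll\ell^{64}$ now give
$$\begin{aligned}\mathbf E\min(S(f)^2,\Lambda)&\ll\mathbb E\big[V|P|^2+\Lambda|1-P|^2\big]\\&\ll\mathbb E\big[VW^2+\Lambda(1-W)^2\big]+\ell^{-2}\ \le\ \mathbb E\min(V,\Lambda)+\ell^{-2}.\end{aligned}$$
The last step uses $VW^2+\Lambda(1-W)^2=\Lambda V/(\Lambda+V)$.

Finally, use the identity
$$z^q=q(1-q)\int_0^\infty\min(z,\Lambda)\Lambda^{q-2}d\Lambda$$
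with $z=S(f)^2$. The range $\Lambda<1/\ell$ contributes $O(\ell^{-q})$. The range $\Lambda>\ell$ contributes $O(\ell^{q-1})$ on average, since $\mathbf ES(f)^2\ll1$. Thus
$$\mathbf E|S(f)|^{2q}\ll\mathbb EV^q+\ell^{-q}+\ell^{q-1}\ll\Delta_q(y)^{-q},$$
by Lemma 8 and the inequality $\ell^{1-q}\ge1+(1-q)\log\ell$. ∎

## 6. A short test polynomial

In this section $H=L^2[1,2]$. The next proposition is the central step.

**Proposition 10.** *For all sufficiently large $D$ and all $2/3\le q<1$, there is an $H$-valued polynomial $P=\sum_{d\le D}P_d\mathbb X(d)$ such that*
$$\|P\|_2\ll1,\qquad\|P\|_4^{1-q}\ll1,\qquad\Big|\sum_{d\le D}\int_1^2P_d(t)\,d^{-1/2+it}\,dt\Big|\gg\Big(\frac{\log D}{\Delta_q(D)}\Big)^{1/2}.$$
*All constants are absolute.*

*Proof.* Let $y=D^{1/u}$, where $u\ge1$ is an absolute constant chosen in Step 3. Put
$$\mathsf F=\Big(\frac{\Delta_q(y)}{\log y}\Big)^{1/2}F\big|_{[1,2]},\qquad U=\|\mathsf F\|_H^2=\Delta_q(y)M_1.$$

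*Step 1: damping the large values.* Since $\Delta_{(1+q)/2}\ge\Delta_q/2$, Lemma 8 gives constants $0<c_1\le1\le C_1$ with
$$\mathbb EU^q\ge c_1,\qquad\mathbb EU^{(1+q)/2}\le C_1.$$
Define $\Lambda$ by $\Lambda^{(1-q)/2}=4C_1/c_1$, and let $\eta=(c_1/4)^{3/2}$. Each of the events $U>\Lambda$ and $U\le\eta$ contributes at most $c_1/4$ to $\mathbb EU^q$. Outside these events, $U^q\le U/\eta$. Hence $\mathbb E[U1_{U\le\Lambda}]\ge\eta c_1/2$.

Set
$$W=\frac\Lambda{\Lambda+U},\qquad G=W\mathsf F,\qquad m=\mathbb E[UW].$$
Then
$$m\gg1,\qquad\|G\|_2^2\le m,\qquad\|G\|_4^4\le\Lambda m .\tag{4}$$
Define a continuous linear functional on $L^4(\Omega_y;H)$ by
$$\mathcal L(A)=\frac1m\,\mathbb E\int_1^2A(t)\overline{\mathsf F(t)}\,dt .$$
Thus $\mathcal L(G)=1$. We have no uniform bound on the norm of $\mathcal L$, so approximating $G$ in $L^2$ would not suffice. We must control $\mathcal L$ separately.

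*Step 2: stability of $\mathcal L$.* We claim that, for an absolute constant $B>0$,
$$|\mathcal L(R_sG)-1|\le\exp\big(B(|s|\log y)^\alpha\big)-1\qquad(\Re s>0).\tag{5}$$

Fix $t\in[1,2]$, and put $\delta_p=|1-r_s(p)|\le2$. We have $|r_s(p)^j-1|\le j\delta_p$ and $1/F_p=1+O(p^{-1/2})$. Hence
$$T_{r_s(p)}\overline{F_p(t)}=\overline{F_p(t)}\,(1+\zeta_p),\qquad\zeta_p=\frac{(r_s(p)-1)\mathbb X(p)}{p^{1/2-it}}+O\Big(\frac{\delta_p}p\Big),$$
where $\zeta_p$ depends on no angle other than $\theta_p$.

The operator $R_s$ is symmetric for the bilinear pairing $\mathbb E[A_1A_2]$. Writing $\rho_t=W|\mathsf F(t)|^2$, we therefore have
$$\mathcal L(R_sG)=\frac1m\int_1^2\mathbb E\Big[\rho_t\prod_{p\le y}(1+\zeta_p)\Big]dt,\qquad\int_1^2\mathbb E\rho_t\,dt=m.\tag{6}$$

Let $\mathbb E_t$ denote expectation under the probability measure with density $\rho_t/\mathbb E\rho_t$. Changing the single angle $\theta_p$ multiplies $|F(t')|^2$ by $\exp(O(p^{-1/2}))$, uniformly in $t'$. The same is therefore true of $U$, of $W$ and of $\rho_t$. This property survives integrating out other angles.

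So, under $\mathbb E_t$, the conditional law of $\theta_p$ given $(\theta_{p'})_{p'<p}$ has density $1+O(p^{-1/2})$ with respect to $\mu$. In particular, the conditional mean of $\mathbb X(p)$ is $O(p^{-1/2})$. Consequently, with $e_p=C\delta_p/p$ and $C$ absolute,
$$\big|\mathbb E_t[\zeta_p\mid(\theta_{p'})_{p'<p}]\big|\le e_p,\qquad|\zeta_p|^2\le e_p .$$

Put $\Sigma=\sum_{p\le y}e_p$ and $\Pi_p=\prod_{p'<p}(1+\zeta_{p'})$. Successive conditioning gives $\mathbb E_t|\Pi_p|^2\le e^{3\Sigma}$. Telescoping the product, we obtain
$$\Big|\mathbb E_t\prod_{p\le y}(1+\zeta_p)-1\Big|\le\sum_{p\le y}|\mathbb E_t[\Pi_p\zeta_p]|\le\Sigma e^{3\Sigma/2}\le e^{3\Sigma}-1 .$$
Now (5) follows from (1) and (6).

*Step 3: shortening.* Use the norm
$$\|A\|_*=\max\Big(\frac{\|A\|_2}{\|G\|_2},\ \frac{\|A\|_4}{\|G\|_4},\ |\mathcal L(A)|\Big).$$
By (5) and the contractivity of $R_s$, the hypothesis of Lemma 7 holds.

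Define $\sigma_0$ by $\exp(B\sigma_0^\alpha)=5/4$, and take $\sigma=\sigma_0/\log y$. Then $D^{-\sigma}=e^{-\sigma_0u}$. For a large enough absolute constant $u$, Lemma 7 gives a polynomial $P'$ of length $D$ with $\|R_\sigma G-P'\|_*\le1/4$. Hence
$$\|P'\|_2\le2\|G\|_2,\qquad\|P'\|_4\le2\|G\|_4,\qquad|\mathcal L(P')|\ge1/2 .$$

Take $P=P'/\sqrt m$. By (4), $\|P\|_2\le2$ and $\|P\|_4\ll\Lambda^{1/4}$, where $\Lambda^{1-q}$ is an absolute constant. Finally,
$$\Big|\sum_d\int_1^2P_d(t)d^{-1/2+it}dt\Big|=\Big|\mathbb E\int_1^2P\overline F\,dt\Big|\ge\frac{\sqrt m}2\Big(\frac{\log y}{\Delta_q(y)}\Big)^{1/2}\gg\Big(\frac{\log D}{\Delta_q(D)}\Big)^{1/2}.\qquad∎$$

We next turn $P$ into a scalar polynomial by attaching one large prime. Call $w:(0,\infty)\to\mathbb R$ *admissible* if the following hold:

1. $w$ has bounded variation, and $w(v)\ll(1+v)^{-3/4}$.
2. The Mellin transform $\widetilde w(s)=\int_0^\infty w(v)v^{s-1}dv$ satisfies $\widetilde w(\frac12-it)\ne0$ for $1\le t\le2$.
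3. $|w|$ is bounded below by a positive constant on some interval $(v_0,v_0+1]$.

**Proposition 11.** *Let $w$ be admissible. There is $D_0=D_0(w)\ge3$ such that, whenever $D_0\le D\le X^{1/4}$ and $2/3\le q<1$, some polynomial $I=\sum b_n\mathbb X(n)$ of length $XD$, involving only primes $\le X$, satisfies*
$$\|I\|_2\ll_w1,\qquad\|I\|_4^{1-q}\ll_w1,\qquad\frac1{\sqrt X}\Big|\sum_nb_nw(n/X)\Big|\gg_w\Big(\frac{\log D}{\Delta_q(X)\log X}\Big)^{1/2}.$$

*Proof.* Take $P$ from Proposition 10, and define
$$h(v)=\int_1^2\frac{P(t)e^{itv}}{\widetilde w(\frac12-it)}\,dt,\qquad I=\frac1{\sqrt{\log X}}\sum_{\sqrt X<p\le X}\frac{\log p}{\sqrt p}\,\mathbb X(p)\,h\Big(\log\frac Xp\Big).$$
Here $p>D$, so $\mathbb X(p)\mathbb X(d)=\mathbb X(pd)$ for $d\le D$. Thus $I$ has length $XD$.

Condition on the angles at primes $\le D$. Then $I$ is a linear combination of the independent, bounded, centred variables $\mathbb X(p)$. By Chebyshev's estimate, the Sobolev inequality on unit intervals, and Plancherel's theorem, its conditional variance is at most
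$$\sum_p\frac{\log p}p\Big|h\Big(\log\frac Xp\Big)\Big|^2\ll\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|h|^2\ll\int_{\mathbb R}(|h|^2+|h'|^2)\ll\|P\|_H^2 .$$
Its conditional fourth moment is therefore $\ll\|P\|_H^4$. So $\|I\|_r\ll\|P\|_r$ for $r=2,4$, which proves the first two claims.

For $d\le D$ and $1\le t\le2$, put $Y=X/d\ge X^{3/4}$. We claim that
$$\sum_{\sqrt X<p\le X}\frac{\log p}{p^{1/2+it}}\,w(p/Y)=Y^{1/2-it}\,\widetilde w(\tfrac12-it)+O\Big(\sqrt Y\Big(d^{-1/4}+\frac1{\log X}\Big)\Big).\tag{7}$$
The main term equals $\int_0^\infty z^{-1/2-it}w(z/Y)\,dz$. Put $Y'=\min(X,Y\log^4X)$, and compare the sum with this integral on three ranges.

- Beyond $Y'$, both are $O(Y^{3/4}Y'^{-1/4})$, by the decay of $w$.
- Below $\sqrt X$, the integral is $O(X^{1/4})$.
- On $(\sqrt X,Y']$, they differ by $O(\sqrt{Y'}e^{-c\sqrt{\log X}})$. This follows from the prime number theorem and partial summation, as $w$ has bounded variation.

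These bounds prove (7). Inserting it into the definition of $I$ gives
$$\frac1{\sqrt X}\sum_nb_nw(n/X)=\frac1{\sqrt{\log X}}\Big(\sum_{d\le D}\int_1^2P_d(t)d^{-1/2+it}dt+O(\mathcal E)\Big),$$
where, by Cauchy–Schwarz,
$$\mathcal E=\sum_{d\le D}\frac{\|P_d\|_H}{\sqrt d}\Big(d^{-1/4}+\frac1{\log X}\Big)\ll\|P\|_2\ll1 .$$
By Proposition 10, the main term dominates once $D_0$ is large. Since $\Delta_q(D)\le\Delta_q(X)$, the third claim follows. ∎

## 7. Proofs of the theorems

In §§7.1–7.3, implied constants may depend on $k$.

### 7.1. Transfer to the family

**Proposition 12.** *Let $w$ be admissible, let $N$ be large, and let $1\le X\le\sqrt N$. Define $\kappa$ as in §1, and put*
$$Z_w(f)=X^{-1/2}\sum_{n\le N^{2/3}}\lambda_f(n)w(n/X).$$
*Then $\|Z_w\|_{2q,h}\gg_w(\kappa/\Delta_q(X))^{1/2}$, uniformly for $2/3\le q\le1$.*

*Proof.* By continuity we may assume $q<1$.

If $X\ge D_0^4$, take $I$ from Proposition 11 with $D=\min(X^{1/4},D_0\sqrt N/X)$. Then $\log D/\log X\gg\kappa$. If $X<D_0^4$, take $I=\mathbb X(n)$, where $n=O(1)$ satisfies $n/X\in(v_0,v_0+1]$.

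In both cases $I$ has length $O(\sqrt N)$, with $\|I\|_2\ll1$ and $\|I\|_4^{1-q}\ll1$. The coefficients of $Z_w$ have $\ell^2$ norm $O(1)$, and $\kappa/\Delta_q(X)\gg(\log N)^{-2}$. So (C) gives
$$|\mathbb E^hZ_w(f)I(f)|\gg(\kappa/\Delta_q(X))^{1/2}.$$

The polynomial $I^2$ has length $O(N)$, and $I$ involves only integers coprime to $N$. Lemma 5, applied to $I$ and to $I^2$, gives $\|I\|_{r,h}\ll\|I\|_r$ for $r=2,4$.

Put $\vartheta=2(1-q)/q\in(0,1]$, so that $\frac1{2q}+\frac{1-\vartheta}2+\frac\vartheta4=1$. By Hölder's inequality,
$$|\mathbb E^hZ_w(f)I(f)|\le\|Z_w\|_{2q,h}\,\|I\|_{2,h}^{1-\vartheta}\,\|I\|_{4,h}^{\vartheta}\ll\|Z_w\|_{2q,h}.\qquad∎$$

### 7.2. Proof of Theorem 1

**The upper bound** follows from Lemma 5 and Proposition 9 with $Q=N-1$. For $N-1<x\le N$, Lemma 5 alone suffices.

**The lower bound for $q\ge2/3$.** We show that
$$\|x^{-1/2}S_f(x)\|_{2q,h}\gg(\kappa/\Delta_q(X))^{1/2}\qquad(2/3\le q\le1).\tag{8}$$
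For $x\le\sqrt N$, this is Proposition 12 with the admissible weight $w_0=1_{(0,1]}$, whose Mellin transform is $1/s$.

Now let $x>\sqrt N$, so that $X=N/x$. Define
$$w_1(v)=2\pi\int_0^1J_{k-1}(4\pi\sqrt{va})\,da=\frac1{4\pi v}\int_0^{4\pi\sqrt v}zJ_{k-1}(z)\,dz .$$
The standard Bessel expansions give $w_1(v)\ll\sqrt v$ for $v\le1$. For $v\ge1$ they give, with a constant phase $\phi_k$,
$$w_1(v)=\frac{\sin(4\pi\sqrt v-\phi_k)}{\sqrt2\,\pi\,v^{3/4}}+O(1/v).$$
Also $vw_1'(v)=2\pi J_{k-1}(4\pi\sqrt v)-w_1(v)$, so $w_1'(v)\ll\min(v^{-1/2},v^{-5/4})$. This verifies the first admissibility condition. The third holds on a unit interval around a sufficiently distant maximum of the sine.

The Mellin transform of $J_{k-1}$ gives
$$\widetilde w_1(s)=\frac{(2\pi)^{1-2s}}{1-s}\cdot\frac{\Gamma(\frac{k-1}2+s)}{\Gamma(\frac{k+1}2-s)},$$
first for $0<\Re s<1/4$, and then for $0<\Re s<3/4$ by analytic continuation. This does not vanish on $\Re s=1/2$, so $w_1$ is admissible.

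We claim that
$$\|x^{-1/2}S_f(x)-\epsilon_fZ_{w_1}(f)\|_{2,h}\ll N^{-1/72}.\tag{9}$$
Let $\delta=N^{-1/24}$. Choose a smooth $\psi$ with values in $[0,1]$, supported in $[\delta,1]$, equal to $1$ on $[2\delta,1-\delta]$, and satisfying $\psi^{(j)}\ll_j\delta^{-j}$.

By Lemma 5, replacing the sharp cutoff in $x^{-1/2}S_f(x)$ by $\psi(n/x)$ costs $O(\delta^{1/2})$ in norm. By (D), the smoothed sum equals
$$\epsilon_fX^{-1/2}\sum_n\lambda_f(n)\check\psi(n/X).$$

Repeated integration by parts gives $\check\psi(v)\ll_j(\delta\sqrt v)^{-j}$. For $n>N^{2/3}$ we have $\delta\sqrt{n/X}\ge n^{1/16}$, while $\|\lambda_f(n)\|_{2,h}\ll\sqrt n$ by Lemma 5. So these terms contribute $O(1/N)$ in norm.

For the remaining terms, we use
$$|\check\psi(v)-w_1(v)|\ll\min(\delta,v^{-3/4}).$$
The first bound holds because $\|\psi-w_0\|_{L^1}\ll\delta$. The second follows from $\check\psi(v)=-\int_0^1\psi'(a)\,a\,w_1(av)\,da$. By Lemma 5, replacing $\check\psi$ by $w_1$ therefore costs
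$$\ll\Big(\int_0^\infty\min(\delta^2,v^{-3/2})\,dv\Big)^{1/2}\ll\delta^{1/3}.$$
This proves (9). Proposition 12 and the triangle inequality now give (8).

**The lower bound for $q<2/3$.** Put $Y_f=\Delta_0(X)|S_f(x)|^2/x$, and note that $\Delta_q\asymp\Delta_0$ for $q\le5/6$. We have proved
$$\mathbb E^hY_f^{2/3}\gg\kappa^{2/3},\qquad\mathbb E^hY_f^{5/6}\ll1 .$$
For a small constant $c>0$, Hölder's inequality gives
$$\kappa^{2/3}\ll\mathbb E^h\big[Y_f^{2/3}1_{Y_f\ge c\kappa}\big]\le(\mathbb E^hY_f^{5/6})^{4/5}\,\mathbb P^h(Y_f\ge c\kappa)^{1/5}.$$
Hence
$$\mathbb P^h(Y_f\ge c\kappa)\gg\kappa^{10/3}.\tag{10}$$
For $0\le q\le2/3$, it follows that $\mathbb E^hY_f^q\gg\kappa^{q+10/3}\ge\kappa^4$, as required.

If $X\le N^{1/2-\varepsilon}$, then $\kappa\ge\varepsilon$. The last assertion of the theorem follows from (10) and Markov's inequality applied to $Y_f^{5/6}$. ∎

### 7.3. Proof of Theorem 2

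By the Fricke relation, $x^{-k/2}|f(i/x)|$ is invariant under $x\mapsto N/x$. So we may assume $x=X\le\sqrt N$. Then
$$x^{-k/2}f(i/x)=x^{-1/2}\sum_n\lambda_f(n)w_2(n/x),\qquad w_2(v)=v^{(k-1)/2}e^{-2\pi v}.$$
The weight $w_2$ is admissible, since $\widetilde w_2(s)=(2\pi)^{-s-(k-1)/2}\Gamma(s+\frac{k-1}2)$ has no zeros. The terms with $n>N^{2/3}$ are negligible by Lemma 5. So Proposition 12 gives the analogue of (8).

For the upper bound, write the same expression as $-x^{-1/2}\int_0^\infty w_2'(v)S_f(xv)\,dv$, and apply Minkowski's inequality for $q\ge2/3$.

- For $x^{-1/2}\le v\le x^{1/2}$, Theorem 1 gives $\|S_f(xv)\|_{2q,h}\ll(xv/\Delta_q(x))^{1/2}$.
- For all other $v$, Lemma 5 gives $\|S_f(xv)\|_{2q,h}\ll(xv(1+v))^{1/2}$. These $v$ contribute $O(x^{-1/4})$ in total.

The upper bound for smaller $q$ follows by Hölder's inequality. The remaining assertions follow exactly as at the end of §7.2. ∎

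### 7.4. Proof of Theorem 3

We may assume $\varepsilon\le1/4$. By [RS, Lemma 2.1], in level one and for large $k$,
$$\mathbb E^h\lambda_f(m)\lambda_f(n)=1_{m=n}+O(e^{-k})\qquad(mn\le k^2/10^4).$$
So, for polynomials of length $k/100$,
$$\mathbb E^hA(f)B(f)=\sum_n a_nb_n+O(ke^{-k}\|A\|_2\|B\|_2).\tag{11}$$
Proposition 9 with $Q=k/100$ gives the upper bound.

For the lower bound, take $I$ from Proposition 11 with $w=w_0$, $X=x$ and $D=x^\varepsilon$. If $x^\varepsilon<D_0$, take $I=1$ instead. Then $I^2$ has length at most $k^{1-\varepsilon}\le k/100$.

The proof of Proposition 12 now applies with (11) in place of both (C) and Lemma 5. It gives $\|S_f(x)\|_{2q,h}\gg_\varepsilon(x/\Delta_q(x))^{1/2}$ for $q\ge2/3$. Smaller $q$ are handled as in (10). ∎

### 7.5. Proof of Corollary 4

In weight $2$ every $f$ is a newform, and $|\mathcal H_2(N)|\asymp N$. Also $\|f\|_{\rm Pet}^2\asymp NL_f$, where $L_f=L(1,\mathrm{sym}^2f)$. So the unweighted average of any $\Phi\ge0$ is $\asymp\mathbb E^h[L_f\Phi(f)]$.

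Cogdell and Michel [CM] proved that $\mathbb E^hL_f^a\ll_a1$ for every fixed real $a$. With $Y_f$ as in §7.2, Theorem 1 gives $\mathbb E^hY_f^{b}\asymp_{b,\varepsilon}1$ for each fixed $0<b<1$. Hölder's inequality with $b=(1+q)/2$ gives $\mathbb E^h[L_fY_f^q]\ll1$. In the other direction, Cauchy–Schwarz gives
$$1\ll(\mathbb E^hY_f^{q/2})^2\le\mathbb E^h[L_fY_f^q]\;\mathbb E^h[L_f^{-1}]\ll\mathbb E^h[L_fY_f^q].\qquad∎$$

## References

- [CM] J. Cogdell and P. Michel, *On the complex moments of symmetric power L-functions at s = 1*, IMRN (2004).
- [DFI] W. Duke, J. Friedlander and H. Iwaniec, *Bounds for automorphic L-functions II*, Invent. Math. 115 (1994).
- [EI] A. Eskenazis and P. Ivanisvili, *Polynomial inequalities on the Hamming cube*, Probab. Theory Related Fields 178 (2020).
- [GW] O. Gorodetsky and M. D. Wong, *A short proof of Helson's conjecture*, Bull. Lond. Math. Soc. (2025).
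- [H1] A. J. Harper, *Moments of random multiplicative functions, I*, Forum Math. Pi 8 (2020).
- [H2] A. J. Harper, *The typical size of character and zeta sums is $o(\sqrt x)$*, arXiv:2301.04390.
- [H3] A. J. Harper, *Lower bounds for low moments of character sums, I*, preprint (cited from memory, for context only).
- [HLW] J. Hamdan, S.-K. Leung and M. D. Wong, *Low moments of Hecke eigenvalue sums*, arXiv, September 2026.
- [I] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., AMS, 2002.
- [K] J.-P. Kahane, *Sur le chaos multiplicatif*, Ann. Sci. Math. Québec 9 (1985).
- [MN] M. Mendel and A. Naor, *Nonlinear spectral calculus and super-expanders*, Publ. Math. IHÉS 119 (2014).
- [RS] Z. Rudnick and K. Soundararajan, *Lower bounds for moments of L-functions: symplectic and orthogonal examples*, Proc. Sympos. Pure Math. 75 (2006).
- [S] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton, 1970.
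- [SW] E. Saksman and C. Webb, *The Riemann zeta function and Gaussian multiplicative chaos: statistics on the critical line*, Ann. Probab. 48 (2020).
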